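# Reflection, Transmission and Blockade of Multisoliton Beams at Lattice Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective particle description of a soliton at an interface between two weak lattices is extended, with proof, to input beams containing any finite number of overlapping solitons and any amount of radiation. The radiation leaves along straight rays. The slow solitons obey coupled Newton equations, whose potential is the overlap of the index profile with the averaged multisoliton intensity. For two solitons this intensity is found in closed form. It implies that a surface well occupied by a strong soliton blocks a slow weaker one, which the empty well would transmit.

---

Self-trapped waves in periodic media are central objects in nonlinear optics and in the physics of Bose–Einstein condensates [1]. A junction of two such media can hold a Surface Soliton (SS), and it can reflect or transmit an incident Lattice Soliton (LS). Kominis and Hizanidis [2] described these processes for weak lattices by the effective particle method [3]. The potential that they obtained depends on the soliton power, and they proposed the interface as a power-selective filter. Their derivation is formal, and assumes that the field is one sech-shaped soliton throughout.

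Rigorous particle descriptions have been obtained for inputs close to one soliton, with weak point defects [4] and with rough perturbations [5]. For rapidly decaying potentials in three dimensions, the particle energy has been controlled over arbitrary polynomial distances [6]. Several solitons have been treated in slowly varying media, when they collide at high speed [7] or stay apart [8].

A filter, however, receives beams that are not of this kind. A Gaussian beam, for instance, contains radiation that is not small and, at high power, several solitons that overlap and have no relative velocity [9,10]. Such bound states split at obstacles [11,12]. Dunjko and Olshanii [11] observed numerically that the constituents keep their powers in the process. Their explanation lets each constituent move roughly as it would alone, a step that they state they could not justify.

Here we derive the equations of motion of such beams and prove their validity over the distance on which scattering by the interface takes place. The input need not be close to a soliton or to a multisoliton. The index profile need not be smooth, decaying or slowly varying. The law of Ref. [2] is recovered when there is one slow soliton. With two or more, the medium couples the particles, and the coupling can overturn the single-particle prediction.

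Propagation is governed by
$$
iu_z+u_{xx}+2|u|^2u-\epsilon n_0(x)u=0, \tag{1}
$$
where $0<\epsilon\ll1$ and $n_0$ is any real bounded measurable function. This includes the interfaces of Ref. [2],
$$
n_0=A(x)\sin[K(x)x+\phi], \tag{2}
$$
where $A$ and $K$ change by $\Delta A$ and $\Delta K$ along the profile $(1+\tanh\alpha x)/2$. Equation (1) is globally well posed in $H^1$, and conservation of power and energy bounds $\|u\|_{H^1}$ uniformly [13].

The content of a field $f(x)$ is read from the Zakharov–Shabat problem [14]
$$
\psi_x=\begin{pmatrix}\zeta/2&f\\-\bar f&-\zeta/2\end{pmatrix}\psi,\qquad \zeta=\eta+\frac{iv}{2},\quad\eta>0. \tag{3}
$$
Its Jost solutions are $\psi^\mp=e^{\pm\zeta x/2}m^\mp$, with $m^-(-\infty)=(1,0)$ and $m^+(+\infty)=(0,1)$. The eigenvalues $\zeta_j$ are the zeros of $a(\zeta)=\det(\psi^-,\psi^+)$, and there $\psi^-=b_j\psi^+$. Each represents a soliton of power $2\eta$ and velocity $v$. For $\epsilon=0$, $a$ is conserved and $b_j$ is multiplied by $e^{-i\zeta_j^2z}$.

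We use the standard representation [14–16]
$$
a(\zeta)=\prod_j\frac{\zeta-\zeta_j}{\zeta+\bar\zeta_j}\,\exp\left[-\int\frac{d\sigma(v)}{\zeta-iv/2}\right], \tag{4}
$$
where $\sigma\ge0$ is the distribution of the radiation power over velocities. Place $\sigma$ on the line $\eta=0$ and let $\mu=\sigma+\sum_j2\,\mathrm{Re}\,\zeta_j\,\delta_{\zeta_j}$. With $p=2\,\mathrm{Im}(\bar ff_x)$ and $e=4(|f_x|^2-|f|^4)$, the trace formulas give
$$
\int|f|^2dx=\int d\mu,\quad \int p\,dx=\int v\,d\mu,\quad \int e\,dx\ge\int\left(v^2-\tfrac43\eta^2\right)d\mu. \tag{5}
$$

By (5), the measures of a bounded family in $H^1$ have bounded mass, bounded $\eta$ and bounded second moments. A subsequence therefore converges weakly, with its first moments, to a measure of the same form. The functions (4) then converge locally uniformly, since $|a|\le1$ and, for large $\mathrm{Re}\,\zeta$, $\log a$ is the integral of a bounded continuous kernel against $\mu$. This compactness extends (4) and (5) to $H^1$ from smooth compactly supported $f$, for which (5) holds with equality. Note also that $a$ determines $\mu$, and that multiplying two functions (4) adds their measures.

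Let $U(x;\gamma)$ be the pure $N$-soliton with real eigenvalues $\eta_1>\dots>\eta_N$ and $b_j=-e^{\gamma_j}$, where $\gamma_j=\eta_jX_j-i\theta_j$. For $N=1$ it is $\eta e^{i\theta}\,\mathrm{sech}\,\eta(x-X)$. With $\nu=(\eta_1^2,\dots,\eta_N^2)$, we define the effective potential
$$
W(X,\theta)=\lim_{Z\to\infty}\frac2Z\int_0^Z\!\!\int n_0(x)\,|U(x;\gamma-i\nu z)|^2\,dx\,dz. \tag{6}
$$
The equations of motion, in the slow distance $s=\sqrt\epsilon\,z$, are
$$
2\eta_j\frac{d^2X_j}{ds^2}=-\frac{\partial W}{\partial X_j},\qquad \frac{2}{\eta_j}\frac{d^2\theta_j}{ds^2}=\frac{\partial W}{\partial\theta_j}. \tag{7}
$$
If $N\le2$, or if the differences $\eta_j^2-\eta_1^2$ ($j\ge2$) are rationally independent, $W$ depends only on $X$. Otherwise the resonant phases are additional coordinates, with negative masses.

We consider a beam $u_0\in H^1$, whose scattering data carry the superscript $0$. We assume that it has finitely many eigenvalues $\zeta_1^0,\dots,\zeta_J^0$, all simple, and that $\sigma^0(\{0\})=0$. The first $N$ eigenvalues are the real ones, $\eta_1,\dots,\eta_N$, and the others have velocities $v_j\ne0$. Let $a_\pm$ be the function (4) built from the part of $\mu^0$ with $\pm v>0$.

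The input is any family $u(0,\cdot)$ that tends to $u_0$ in $H^1$ as $\epsilon\to0$, and whose slow eigenvalues are $\eta_j+\sqrt\epsilon\,\omega_j+o(\sqrt\epsilon)$. The tilted beam $e^{i\sqrt\epsilon wx/2}u_0$ is an example, with $\omega_j=iw/2$. We fix any $s_0>0$, and call a sequence of pairs $(\epsilon,z)$ *admissible* if $\epsilon\to0$, $z\to\infty$ and $\sqrt\epsilon z\le s_0$. Our main result is the following.

*Let $\gamma(s)$ solve (7) with*
$$
e^{\gamma_j(0)}=-b_j^0\,\frac{a_+(\eta_j)}{a_-(\eta_j)},\qquad \frac{d\gamma_j}{ds}(0)=-2i\eta_j\omega_j. \tag{8}
$$
*Then along every admissible sequence, for every $R=o(z)$ and every bounded continuous $G$,*
$$
\sup_{|x|\le R}\left|u(z,x)-U\big(x;\gamma(\sqrt\epsilon z)-i\nu z\big)\right|\to0, \tag{9}
$$
$$
\int G(x/z)\,|u(z,x)|^2dx\to\int G(v)\,d\mu^0. \tag{10}
$$

Since $U$ carries all the power that $\mu^0$ assigns to $v=0$, the power to the right of a fixed point $x_1$ is $\mu^0(v>0)+\int_{x_1}^\infty|U|^2dx+o(1)$. The reflected, trapped and transmitted powers are thus determined by (7).

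The proof has five steps. The first provides estimates that do not depend on where the field is located. For $f\in L^2$, $m=m^-$ satisfies
$$
m_1'=fm_2,\qquad m_2'=-\bar fm_1-\zeta m_2,\qquad (|m|^2)'=-2\eta|m_2|^2.
$$
Hence $|m^-|\le1$ is nonincreasing and $\|m_2^-\|_2^2\le1/(2\eta)$. The difference of two such solutions obeys the same system with the source $(\delta f\,m_2,\,-\delta\bar f\,m_1-\delta\zeta\,m_2)$. The same identity and the Cauchy–Schwarz inequality give
$$
\|\delta m^-\|_\infty+\|\delta m_2^-\|_2\le C(\|\delta f\|_2+|\delta\zeta|), \tag{11}
$$
where $C$ depends only on a lower bound for $\eta$. The mirror statements hold for $m^+$, with the components exchanged. In particular $a$ is Lipschitz in $f\in L^2$.

Let $f_<$ and $f_>$ be the parts of $f$ on the two sides of a point $x$. Then $m_1^-(x)=a[f_<]$ and $m_2^-(x)=-\int_{-\infty}^xe^{-\zeta(x-x')}\bar fm_1^-dx'$, and similarly for $m^+$. Suppose that a bounded sequence in $L^2$ tends to zero in $L^2$ within every fixed distance of a moving point $x$. At that point we then have
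$$
m^-=(a[f_<],0)+o(1),\quad m^+=(0,a[f_>])+o(1),\quad a[f]=a[f_<]\,a[f_>]+o(1). \tag{12}
$$

At a simple eigenvalue $\zeta_*=\eta+iv/2$ with constant $b$, put $\psi=\psi^-/\sqrt b$ and $\xi=\eta^{-1}\log|b|$. The relation $m^-=be^{-\zeta_*x}m^+$ and variation of constants give
$$
|\psi|^2=|m^-||m^+|\le e^{-\eta|x-\xi|},\quad \partial_\zeta a=\int\psi_1\psi_2\,dx,\quad \delta a=\int(\delta f\,\psi_2^2+\delta\bar f\,\psi_1^2)\,dx. \tag{13}
$$
Let $r=|m^-(\xi)|=|m^+(\xi)|$. By monotonicity $|\psi|^2\le r$ as well, so $|\partial_\zeta a|\le4\sqrt r/\eta$. A lower bound for $|\partial_\zeta a|$ therefore bounds $|m^-|$ from below on $x\le\xi$, and $|m^+|$ on $x\ge\xi$.

Let $P(x)$ be the orthogonal projector onto $\psi(x)$. We express it through $m^-$ on the first half-line and through $m^+$ on the second, and we compute $b$ at $x=\xi$. For small $\delta f$, Eq. (11) then yields
$$
|\delta\zeta_*|+\frac{|\delta\log b|}{1+|\xi|}+\|\delta P_{12}\|_2\le C\|\delta f\|_2,\qquad \|P_{12}\|_2+\|P_{22}-1_{x>\xi}\|_1\le C. \tag{14}
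$$

The second step separates the solitons from the radiation by the Darboux transformation, as in the stability theory of Refs. [16,17]. We recall its properties. The field $\tilde f=f+2\eta P_{12}$ has the function (4) with the factor of $\zeta_*$ deleted, and its other $b_j$ are unchanged. The map $f\mapsto\tilde f$ commutes with the unperturbed flow. The Jost solutions are related by
$$
\psi^\pm[f]=\left(1-\frac{2\eta}{\zeta+\bar\zeta_*}P^\perp\right)\psi^\pm[\tilde f],\qquad P^\perp=1-P. \tag{15}
$$
These facts extend from Schwartz fields to $H^1$ by (11) and (14). Directly from (3),
$$
P_{12}'=\frac{iv}2P_{12}-(f+\eta P_{12})(P_{11}-P_{22}),\qquad |f|^2-|\tilde f|^2=2\eta P_{22}'. \tag{16}
$$
Thus $\tilde f$ is bounded in $H^1$ when $f$ is.

Removing $\zeta_1,\dots,\zeta_J$ in this order leaves a field $q$. Define the nonzero vectors $\chi_j=\psi^-[q]-b_j\psi^+[q]$, evaluated at $\zeta_j$. Equation (15) at $\zeta=\zeta_J$ shows that the last $P^\perp$ projects onto $\chi_J$. The other $\chi_j$ are multiplied by the invertible matrix in (15), and the procedure repeats. Therefore
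$$
f(x)=q(x)+F\big(\zeta_1,\dots,\zeta_J;[\chi_1(x)],\dots,[\chi_J(x)]\big), \tag{17}
$$
where $F$ is a smooth function of the distinct eigenvalues and of the complex lines $[\chi_j]$. If $[\chi_J]$ is a coordinate axis, that soliton contributes nothing to $f(x)$. It only multiplies the corresponding component of every other $\chi_j$ by $(\zeta_j-\zeta_J)/(\zeta_j+\bar\zeta_J)$.

The multisoliton $U$ is the case $q=0$, $[\chi_j]=[e^{\eta_jx}:e^{\gamma_j}]$. It is smooth in $\gamma$ and decays exponentially in $x$, together with its $\gamma$-derivatives.

The third step follows these quantities along Eq. (1). Let $S_\tau$ be the unperturbed flow. Duhamel's formula gives $u(z+\tau)=S_\tau u(z)-i\epsilon\tau n_0u(z)+o(\tau)$ in $L^2$. By (11), $a$ changes at a rate $O(\epsilon)$. It therefore tends to $a^0$, locally uniformly in $\zeta$ and uniformly for $z\le s_0/\sqrt\epsilon$. The $J$ simple zeros persist, and the constants in (14) are uniform. New zeros may appear near $\eta=0$, and we leave them in $q$.

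Let $\rho_j=\psi_1\psi_2/\int\psi_1\psi_2\,dx$ at $\zeta_j$. Since $(\psi_1\psi_2)'=u\psi_2^2-\bar u\psi_1^2$, Eqs. (13) and (14) give
$$
\frac{d\zeta_j}{dz}=i\epsilon\int n_0\,\partial_x\rho_j\,dx=O(\epsilon),\qquad \frac{d\log b_j}{dz}=-i\zeta_j^2+O\big(\epsilon(1+|\xi_j|)\big), \tag{18}
$$
$$
\|q(z+\tau)-S_\tau q(z)\|_2\le C\epsilon\tau+o(\tau). \tag{19}
$$
The first relation in (18) is the known exact law for the eigenvalues [11,18]. By Gronwall's inequality, $\xi_j$ is bounded for $j\le N$. Along admissible sequences, $\xi_j/z\to v_j$ for $j>N$, and $\mu[q]\to\sigma^0$.

The fourth step shows that the radiation leaves the interface and does not return. We combine the trace formulas with a convex-weight functional, of the type used by Graf in linear scattering [19]. Let $y=x/z$ and $h(y)=\sqrt{1+y^2}$, let $p$ and $e$ refer to $q$, and define
$$
\Delta=\int h\,d\sigma^0-\int\left[h(y)|q|^2+h'(y)\,(p-y|q|^2)\right]dx,
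$$
$$
D=\int h''(y)\,(e-2yp+y^2|q|^2)\,dx.
$$
The unperturbed flow satisfies
$$
\partial_z|q|^2+p_x=0,\qquad p_z+\partial_x\big(e+2|q|^4-\partial_x^2|q|^2\big)=0.
$$
Along it, $z\,d\Delta/dz=-D-2\int h''|q|^4dx+z^{-2}\int h''''|q|^2dx$. The weights $h'$, $h''$ and $h-yh'$ are bounded. An integration by parts then shows that, for $z\ge1$, $\Delta$ is bounded and $L^2$-Lipschitz on bounded sets of $H^1$. By (19), its upper right derivative along Eq. (1) obeys
$$
z\frac{d\Delta}{dz}\le-D+Cz^{-2}+C\epsilon z. \tag{20}
$$
The continuity equation and (19), used with a fixed cutoff on the scale $Lz$, also bound the power of $q(z)$ in $|y|>2L$ by $C/L+o(1)$.

To compare $D$ with $\Delta$, take an admissible sequence and a finite grid of points $y_l$. Next to $x=y_lz$, consider about $z^{1/4}$ adjacent intervals of length $z^{1/4}$. On one of them the $H^1$ norm of $q$ tends to zero. Cutting $q$ smoothly at the centers of these intervals produces pieces $q_l$ with disjoint supports and $\|q-\sum q_l\|_{H^1}\to0$. By (12), $\prod a[q_l]=a[q]+o(1)$, so $\sum\mu[q_l]\to\sigma^0$. Both limits persist if the grid is refined and extended to $\pm\infty$ slowly enough.

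Label each piece by an endpoint $y_l$ of its cell, and put $\Pi=\sum_l\delta_{y_l}\otimes\mu[q_l]$. These measures are tight and have bounded second moments in $v$. Moreover $\int\eta^2d\Pi\to0$, because $\sigma^0$ lies on $\eta=0$. Every weight in $D$ and $\Delta$ is continuous with limits at $y=\pm\infty$, so it can be frozen on each cell with a total error $o(1)$. Applying (5) to each piece, we find
$$
\begin{aligned}
D&\ge\int h''(y)(v-y)^2\,d\Pi-o(1),\\
\Delta&=\int\left[h(v)-h(y)-h'(y)(v-y)\right]d\Pi+o(1).
\end{aligned} \tag{21}
$$
Both integrands are nonnegative and vanish exactly on $y=v$, and the second is at most $C(1+|v|)$. Hence $\limsup D\le0$ forces every limit of $\Pi$ onto the diagonal, and then $\Delta\to0$.

It follows that for each $\delta>0$ there are $c,z_0>0$ such that, for small $\epsilon$ and $z_0\le z\le s_0/\sqrt\epsilon$, $\Delta\ge\delta$ implies $D\ge2c$. Otherwise some admissible sequence would contradict what was just shown. After enlarging $z_0$ and reducing $\epsilon$, Eq. (20) gives $z\,d\Delta/dz\le-c$ whenever $\Delta\ge\delta$. Since $\Delta$ is bounded, $\Delta\le\delta$ for all $z\ge z_0e^{C/c}$ in this range.

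By (21), the limits of $\Pi$ thus lie on the diagonal for every admissible sequence. Therefore
$$
\int G(y)|q|^2dx\to\int G(v)\,d\sigma^0,\qquad \int G(y)\,p\,dx\to\int G(v)\,v\,d\sigma^0. \tag{22}
$$
For Lipschitz $G$, Eqs. (14) and (16) show that restoring the $j$th soliton adds $2\,\mathrm{Re}\,\zeta_j\,G(\xi_j/z)+O(1/z)$ to the first integral. This proves (10).

Now take any moving point $x=o(z)$. Since $\sigma^0(\{0\})=0$, Eq. (22) and the $H^1$ bound show that $q\to0$ uniformly within every fixed distance of $x$. Cut $q$ smoothly there. By (12), along a subsequence the measures of the left and right pieces tend to $\sigma_-$ and $\sigma_+$, with $\sigma_-+\sigma_+=\sigma^0$. By (5) and (22), $\int v\,d\sigma_+=\int_{v>0}v\,d\sigma^0$. As $0\le\sigma_+\le\sigma^0$, this is possible only if $\sigma_\pm$ are the restrictions of $\sigma^0$ to $\pm v>0$.

Equation (12) now determines the lines $[\chi_j(x)]$ in (17). For $j>N$ they tend to the first axis if $v_j<0$, and to the second if $v_j>0$. These solitons supply the remaining factors of $a_-$ and $a_+$. For $j\le N$, define
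$$
\Gamma_j(s)=\log\left[-b_j(z)\frac{a_+(\eta_j)}{a_-(\eta_j)}\right]+i\eta_j^2z,\qquad \Omega_j(s)=\frac{\zeta_j(z)-\eta_j}{\sqrt\epsilon}.
$$
After the fast solitons are restored, the slow lines are $[e^{\eta_jx}:e^{\Gamma_j-i\eta_j^2z}]+o(1)$. Replacing $e^{\zeta_jx}$ by $e^{\eta_jx}$ is harmless for bounded $x$, and for $x\to\pm\infty$ both lines tend to the same axis. We conclude that
$$
\sup_{|x|\le R}|u(z,x)-U(x;\Gamma-i\nu z)|\to0. \tag{23}
$$

The fifth step identifies the force. The eigenfunctions in (13) are equicontinuous and uniformly localized, and $\int\psi_1\psi_2\,dx$ stays away from zero. By (23), each of their limits is an eigenfunction of the limiting multisoliton, which is unique up to a factor. Hence $\partial_x\rho_j$ may be computed from $U$, with an error $o(1)$ in $L^1$.

For $U$, the matrix $M=(m^-/a,\,m^+)$ is rational in $\zeta$ with poles at $\pm\eta_j$. It has unit determinant and tends to the identity at infinity. Near $\eta_j$ it is a holomorphic matrix times
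$$
\begin{pmatrix}1&0\\c_j/(\zeta-\eta_j)&1\end{pmatrix},\qquad c_j=\frac{b_je^{-\eta_jx}}{\partial_\zeta a(\eta_j)}.
$$
Under a variation of $\gamma$, the entry $(\delta M\,M^{-1})_{11}$ therefore has a simple pole at $\eta_j$, with residue $m_1^+m_2^+\delta c_j=\rho_j\delta\gamma_j$. The symmetry $\psi\mapsto(\bar\psi_2,-\bar\psi_1)$, $\zeta\mapsto-\bar\zeta$ of (3) gives the conjugate residue at $-\eta_j$. On the other hand, $M_{11}=1+\zeta^{-1}\int_x^\infty|U|^2dx'+O(\zeta^{-2})$. Comparing the terms of order $1/\zeta$ gives $\delta\int_x^\infty|U|^2dx'=2\,\mathrm{Re}\sum_j\rho_j\delta\gamma_j$, that is,
$$
\partial_{\gamma_j}|U|^2=-\partial_x\rho_j,\qquad \partial_{\gamma_j}=\tfrac12\big(\eta_j^{-1}\partial_{X_j}+i\partial_{\theta_j}\big). \tag{24}
$$

With $\mathcal W(\gamma)=2\int n_0|U|^2dx$, Eqs. (18) become
$$
\frac{d\Gamma_j}{ds}=-2i\eta_j\Omega_j+O(\sqrt\epsilon),\qquad \frac{d\Omega_j}{ds}=-\frac i2\,\partial_{\gamma_j}\mathcal W\!\left(\Gamma-\frac{i\nu s}{\sqrt\epsilon}\right)+o(1). \tag{25}
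$$
The last error is bounded and tends to zero for each $s>0$, so it tends to zero in $L^1(0,s_0)$. The functions $\Gamma$ and $\Omega$ are uniformly Lipschitz and have uniformly convergent subsequences.

The mean (6) is an integral over a subtorus of phases. It is smooth, and the averages converge to it locally uniformly, with their derivatives. Freezing $\Gamma$ on short intervals of $s$ thus replaces $\mathcal W$ by $W$ in the integrated form of (25). Every limit satisfies $d^2\gamma_j/ds^2=-\eta_j\partial_{\gamma_j}W$, which is (7), with the data (8). This solution is unique, so $\Gamma\to\gamma$ uniformly on $[0,s_0]$. Together with (23), this proves (9).

As a first application, consider a nonnegative, integrable, piecewise smooth beam in $H^1$ with a single hump. Its eigenvalues are simple, finite in number and, in our convention, real [10]. Also $a(0)=\cos\int u_0\,dx$, whereas an atom of $\sigma^0$ at zero would force $a(0)=0$. The result therefore covers every such beam whose area is not an odd multiple of $\pi/2$.

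When $N=1$, $\epsilon W$ is the potential of Ref. [2]. Its phase-plane rules for reflection, transmission and trapping then hold with $\eta$ taken from the eigenvalue. For $u_0=\beta\,\mathrm{sech}(x-x_0)$ with $1/2<\beta<3/2$, one has $\eta=2\beta-1$ [9]. The remaining power $2(\beta-1)^2$ may be most of the beam. As $\epsilon\to0$, half of it goes to each side, whatever the interface.

For $N\ge2$ the particles are not independent. Let an even beam be launched along the step $n_0=1_{x>0}$. The symmetry $\psi(x)\mapsto(\bar\psi_2(-x),\bar\psi_1(-x))$, $\zeta\mapsto\bar\zeta$ exchanges the Jost solutions. It gives $|b_j^0|=1$ for $j\le N$ and makes $\mu^0$ even in $v$. Thus all $X_j(0)$ vanish and $U$ is initially even. The same symmetry gives
$$
\rho_j(0)=\frac{|\psi^-(0)|^2}{2\,\partial_\zeta a(\eta_j)}
$$
for $U$, and by (4) this has the sign $(-1)^{j-1}$ for all phases. By (24), the initial acceleration of $X_j$ is the average of $-2\rho_j(0)$. Ranked by power, the solitons are therefore pushed *alternately* to the left and to the right. Each of them alone would be pushed to the left.

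For $N=2$ the average can be carried out explicitly. Let
$$
\Sigma=\eta_1+\eta_2,\qquad d=\frac{\eta_1-\eta_2}{\Sigma},\qquad t_\pm=\eta_1(x-X_1)\pm\eta_2(x-X_2).
$$
The classical two-soliton formula [14,15] reads $|U|^2=\partial_x^2\log[\Lambda-(1-d^2)\cos(\theta_1-\theta_2)]$, with $\Lambda=d^2\cosh t_++\cosh t_-$. The mean of $\log(\Lambda-B\cos\theta)$ is $\log[(\Lambda+\sqrt{\Lambda^2-B^2})/2]$, so
$$
W=2\int n_0I\,dx,\qquad I=\partial_xT,\qquad T=\frac{\Sigma d\,(d\sinh t_++\sinh t_-)}{\sqrt{\Lambda^2-(1-d^2)^2}}. \tag{26}
$$
The function $T$ increases from $-\Sigma$ to $\Sigma$, and it vanishes at the median of the averaged intensity $I$. Expanding both sides shows that
$$
\Lambda^2-(1-d^2)^2=d^2(\cosh t_++\cosh t_-)^2+(1-d^2)(\sinh^2t_--d^2\sinh^2t_+).
$$
The last term vanishes where $T=0$. The $x$-derivative of the numerator in (26) is $\Sigma^2d^2(\cosh t_++\cosh t_-)$. Hence, *for all positions of the two solitons*,
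$$
T(x)=0\quad\Longrightarrow\quad I(x)=\Sigma^2d=\eta_1^2-\eta_2^2. \tag{27}
$$

Finally, we show that (27) turns an occupied surface well into a barrier. For nonzero asymptotic wavenumbers, the profile (2) approaches sinusoids exponentially fast. Integrating it twice gives $n_0=-g\,\delta(x)+Y''$, with $Y$ bounded and $g$ a constant. For $\Delta K=0$, the Fourier transform of $\tanh$ gives
$$
g=-\frac{\pi\,\Delta A\cos\phi}{2\alpha\sinh(\pi K/2\alpha)}.
$$
Fix the ratio $\eta_2/\eta_1<1$. For $\eta_1=1$, Eqs. (14) and (16) bound $U$ in $H^2$ uniformly in $\gamma$. Scaling then gives $\|I''\|_1\le C\eta_1^3$, so that for wide solitons
$$
W=-2g\,I(0)+O(\eta_1^3), \tag{28}
$$
uniformly in $X$.

We take $g>0$, so that the interface is a well. Let a LS of amplitude $\eta_2$ start at $X_2=-L$, with velocity $\sqrt\epsilon\,w>0$, where
$$
w^2=2\kappa g\eta_2,\qquad 0<\kappa<1. \tag{29}
$$
With $\kappa$ fixed, choose $\eta_1$ small and then $L$ large. If the well is empty, the energy of the LS is $2\kappa g\eta_2^2+O(\eta_1^3)$, while its potential never exceeds $O(\eta_1^3)$. It is transmitted.

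Now let a SS of amplitude $\eta_1$ rest in the well, which corresponds to $X_1=\eta_1^{-1}\log d$. Conservation of $\sum_j\eta_j(dX_j/ds)^2+W$, together with (28), gives
$$
I(0)\ge\eta_1^2-\tfrac12(1+\kappa)\,\eta_2^2>\eta_1^2-\eta_2^2 \tag{30}
$$
for all $s$. Initially $T(0)$ is close to $\eta_2>0$, and by (27) and (30) it can never vanish. More than half of the averaged power therefore stays on the side of incidence.

Moreover, $X_1$ and $X_2$ are bounded above. Indeed, along any sequence of values of $s$ we can exclude each way of escaping to the right:

- If $|X_1|$ and $|X_2|$ both diverge, Eq. (17) gives $I(0)\to0$, contrary to (30).
- If $X_1\to+\infty$ with $X_2$ bounded, then $\limsup T(0)\le\eta_2-\eta_1<0$.
- If $X_2\to+\infty$ with $X_1$ bounded, then along a subsequence $T(0)\to\eta_1\lambda-\eta_2$ and $I(0)\to\eta_1^2(1-\lambda^2)$, for some $|\lambda|<1$. Since $T(0)>0$, we have $\lambda\ge\eta_2/\eta_1$, again contrary to (30).

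Thus neither soliton escapes into the second lattice. By (9), the same holds for Eq. (1) as $\epsilon\to0$, over every distance $s_0/\sqrt\epsilon$. The blocked range $v^2<2\epsilon g\eta_2$ is, to leading order, the range in which the LS alone would be reflected by the profile $-n_0$. We do not claim that transmission sets in immediately above it.

In conclusion, the scattering of a general multisoliton beam with radiation by a weak interface has been reduced to the finite system (7), with initial data computed from the spectrum of the input. The reduction holds as $\epsilon\to0$ over distances of order $\epsilon^{-1/2}$; the proof gives no rate of convergence and does not address longer distances. The solitons keep their powers, which confirms the observation of Ref. [11] in this regime, but they exchange energy through the medium. As a result, the transmission of an interface depends on the occupation of its surface state as well as on the incident power, and a SS can act as a gate for weaker solitons.

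---

[1] F. Lederer *et al.*, Phys. Rep. **463**, 1 (2008); O. Morsch and M. Oberthaler, Rev. Mod. Phys. **78**, 179 (2006).

[2] Y. Kominis and K. Hizanidis, arXiv:0810.1620.

[3] A.B. Aceves, J.V. Moloney and A.C. Newell, Phys. Rev. A **39**, 1809 (1989).

[4] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007).

[5] W.K. Abou Salem, Nonlinearity **22**, 747 (2009).

[6] D. Bambusi and A. Maspero, Commun. Math. Phys. **344**, 155 (2016).

[7] W.K. Abou Salem, J. Fröhlich and I.M. Sigal, Commun. Math. Phys. **291**, 151 (2009).

[8] D. Cao, Q. Guo and C. Zou, arXiv:2010.10730.

[9] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[10] M. Klaus and J.K. Shaw, Phys. Rev. E **65**, 036607 (2002); SIAM J. Math. Anal. **34**, 759 (2003).

[11] V. Dunjko and M. Olshanii, arXiv:1501.00075.

[12] O.V. Marchukov *et al.*, Phys. Rev. A **99**, 063623 (2019).

[13] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

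[14] V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[15] L.D. Faddeev and L.A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987). For $\epsilon=0$ and generic weighted data, the multisoliton asymptotics, including the shift in (8), were proved by M. Borghese, R. Jenkins and K.D.T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).

[16] H. Koch and D. Tataru, arXiv:2008.13352.

[17] T. Mizumachi and D. Pelinovsky, Int. Math. Res. Not. **2012**, 2034 (2012).

[18] Yu.S. Kivshar and B.A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[19] G.M. Graf, Commun. Math. Phys. **132**, 73 (1990).
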